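\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb,hyperref}
\usepackage[nameinlink,capitalise,noabbrev]{cleveref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\crefname{thm}{Theorem}{Theorems}
\crefname{lem}{Lemma}{Lemmas}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{^{\mathsf{T}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Orders and sizes of induced subgraphs in arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an $n$-vertex graph $G$, let $\Psi(G)$ be the set of pairs $(v(H),e(H))$ realised by induced subgraphs $H$. Settling a conjecture of Erd\H os, Faudree and S\'os, Kwan and Sudakov proved that $|\Psi(G)|=\Omega(n^{5/2})$ for Ramsey graphs, and they asked what happens when larger cliques and independent sets are allowed. We show that if these sets have at most $h$ vertices, where $3\log_2n\le h\le(1-\varepsilon)n$, then the least possible value of $|\Psi(G)|$ has order $n^{5/2}\sqrt{\log(n/h)/h}$. This comes from a formula for individual graphs: unless $G$ is close to a blow-up with three parts, $|\Psi(G)|$ is within a constant factor of $n$ times the discrepancy of $G$. We also prove, up to a constant factor, the multiplication table conjecture of Narayanan, Sahasrabudhe and Tomon for bipartite graphs.
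\end{abstract}

\section{Introduction}

Call a set of vertices \emph{homogeneous} if it spans a clique or an independent set, and write $\hom(G)$ for the largest size of such a set in a graph $G$. Erd\H os and Szekeres~\cite{ES35} showed that $\hom(G)\ge\frac12\log_2n$ for all $n$-vertex graphs, and Erd\H os~\cite{Erd47} showed that random graphs attain this up to a constant factor. Graphs with $\hom(G)<C\log_2n$ are called \emph{$C$-Ramsey}. Beginning with Erd\H os and Szemer\'edi~\cite{ES72}, many authors have shown that Ramsey graphs, like random graphs, have a great variety of induced subgraphs. Two basic measures of this variety are
\begin{align*}
\Phi(G)&=\{e(H):H\text{ is an induced subgraph of }G\},\\
\Psi(G)&=\{(v(H),e(H)):H\text{ is an induced subgraph of }G\}.
\end{align*}

For Ramsey graphs these sets are now well understood. Erd\H os, Faudree and S\'os~\cite{Erd92} conjectured that $|\Psi(G)|=\Omega(n^{5/2})$. After work of Bukh and Sudakov~\cite{BS07}, Alon and Kostochka~\cite{AK09} and Alon, Balogh, Kostochka and Samotij~\cite{ABKS09}, this was proved by Kwan and Sudakov~\cite{KS19}. They also proved that $|\Phi(G)|=\Omega(n^2)$~\cite{KS20}, and Kwan, Sah, Sauermann and Sawhney~\cite{KSSS} proved the stronger Erd\H os--McKay conjecture that $\Phi(G)$ contains all integers from $0$ to $\Omega(n^2)$.

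These proofs rely on the richness of neighbourhoods in Ramsey graphs, and much less is known when $\hom(G)$ is larger. At the far end of the range, Alon and Bollob\'as~\cite{AB89} and Erd\H os and Hajnal~\cite{EH89} showed that $\hom(G)\le(1-\varepsilon)n$ forces $\Omega(n^2)$ non-isomorphic induced subgraphs. Kwan and Sudakov closed~\cite{KS19} with the problem of bounding $|\Psi(G)|$ when only larger homogeneous sets are forbidden, and they remarked that they had no good conjecture. Our first theorem solves this problem.

\begin{thm}\label{thm:hom}
Fix $\varepsilon>0$ and let $3\log_2n\le h\le(1-\varepsilon)n$. The minimum of $|\Psi(G)|$ over all $n$-vertex graphs with $\hom(G)\le h$ is
\[
\Theta\left(n^{5/2}\sqrt{\frac{\log(n/h)}{h}}\right).
\]
\end{thm}

The case $h=\Theta(\log n)$ is the Erd\H os--Faudree--S\'os conjecture. In fact we determine the order of $|\Psi(G)|$ for each individual graph outside an explicit exceptional family. If $G$ has $p\binom n2$ edges, its \emph{discrepancy} is
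\[
\disc(G)=\max_{U\subseteq V(G)}\left|e(U)-p\binom{|U|}2\right|.
\]
Trivially $|\Psi(G)|\le(n+1)(2\disc(G)+1)$. A \emph{$k$-blow-up} is a graph that can be partitioned into at most $k$ homogeneous sets, any two of which are joined completely or not at all. Say that $G$ is \emph{$\varepsilon$-far} from a $k$-blow-up if no induced subgraph on at least $(1-\varepsilon)n$ vertices is a $k$-blow-up. For $k\ge2$ this holds whenever $\hom(G)\le(1/k-\varepsilon)n$.

\begin{thm}\label{thm:main}
Fix $\varepsilon>0$ and let $G$ be an $n$-vertex graph.
\begin{enumerate}
\item[(i)] If $G$ is $\varepsilon$-far from a $3$-blow-up, then $|\Psi(G)|=\Theta(n\disc(G))$.
\item[(ii)] If $G$ is $\varepsilon$-far from a $2$-blow-up and has at least $m$ edges and at least $m$ non-edges, then $|\Psi(G)|=\Omega(n^{3/2}\sqrt m)$.
\end{enumerate}
\end{thm}

So the trivial upper bound is tight, with no assumption on density or pseudorandomness. In particular, the Erd\H os--Faudree--S\'os bound holds for every graph with density bounded away from $0$ and $1$ and with $\hom(G)\le0.49n$.

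Neither exception can be removed. In a balanced complete tripartite graph, the number of edges in an induced subgraph of given order is determined by a value of the form $x^2+xy+y^2$. These values have density zero, so $|\Psi(G)|=o(n^3)$ although $\disc(G)=\Theta(n^2)$. A balanced complete bipartite graph has $|\Psi(G)|=O(n^2)$.

Small blow-ups are also the only obstruction in a related problem about $\Phi(G)$. The set $\Phi(K_{n,n})$ is the $n\times n$ multiplication table (together with $0$), whose size was determined up to a constant factor by Ford~\cite{For08}. Narayanan, Sahasrabudhe and Tomon~\cite{NST17} conjectured that $K_{n,n}$ minimises $|\Phi(G)|$ among bipartite graphs with $n^2$ edges, and proved the bound $\Omega(m/(\log m)^{12})$ for bipartite graphs with $m$ edges. A separate short argument gives their conjecture up to a constant factor.

\begin{thm}\label{thm:table}
Let $\beta=1-(1+\log\log2)/\log2=0.086\dots$. Every bipartite graph $G$ with $m$ edges satisfies
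\[
|\Phi(G)|=\Omega\left(\frac{m}{(\log m)^{\beta}(\log\log m)^{3/2}}\right).
\]
\end{thm}

\Cref{sec:discussion} outlines the proof of \cref{thm:main} and relates it to earlier work. \Cref{sec:tools} collects the tools we need. We prove \cref{thm:hom,thm:main} in \cref{sec:proof} and \cref{thm:table} in \cref{sec:table}, and we end with some open questions in \cref{sec:concluding}.

\subsection{Notation and basic definitions}

Asymptotic notation is standard, $n$ is assumed to be large, and implied constants may depend on $\varepsilon$. Logarithms are natural unless a base is shown. We omit floors and ceilings when they do not matter.

Throughout, $G$ has vertex set $V$, adjacency matrix $A$ and $p\binom n2$ edges, and we put
\[
D=\disc(G)+n.
\]
We write $J$ for the all-ones matrix, $\one$ for the all-ones vector and $\one_U$ for the indicator vector of $U\subseteq V$. The \emph{degree vector} of a set $a\subseteq V$ is $X_a=A\one_a$. The \emph{distance} between two sets $a,b$ is $|\supp(X_a-X_b)|$, and it satisfies the triangle inequality.

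Vertices $u,v$ are \emph{twins} if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$. This is an equivalence relation. Each twin class is homogeneous, and two classes are joined completely or not at all. A collection of twin classes, each with at least two vertices, therefore has a symmetric zero-one \emph{type matrix} $M$, in which $M_{ij}=1$ if there are edges between the $i$th and $j$th classes (or inside the class, when $i=j$). Two of the classes lie in the same twin class of the subgraph induced by the collection exactly when their rows in $M$ are equal.

\section{Discussion and main ideas of the proof}\label{sec:discussion}

We start from an observation of Alon and Kostochka~\cite{AK09}. If we pass from a sparse $\ell$-vertex subgraph to a dense one by exchanging one vertex at a time, then the number of edges crosses an interval of length about $\disc(G)$ in steps of size at most $n$. It would therefore suffice to show that a typical set $U$ along the way is \emph{abundant}, meaning that a positive proportion of the integers within $O(n)$ of $e(U)$ occur as sizes of induced subgraphs with about $|U|$ vertices.

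Kwan and Sudakov~\cite{KS19} carry out such a plan for Ramsey graphs. There, most pairs of neighbourhoods differ in $\Omega(n)$ places, so degrees into a random set fluctuate at the single scale $\sqrt n$. In a general graph there is no preferred scale. Neighbourhoods may differ by any amount from $1$ to $n$, they may be nested or clustered at many levels, and a few vertices may account for most of the discrepancy. We also cannot afford to fix one scale by dyadic pigeonholing, since that costs a logarithmic factor.

Suppose first that $G$ robustly has polynomially many twin classes. Like Kwan and Sudakov, we work with sets of boundedly many vertices, so that the pigeonhole principle can make several degree statistics agree exactly. In place of richness we use an inequality for sumsets in the discrete cube, which shows that these sets have at least $n^{12}$ different degree vectors. Let $s$ be the largest distance at which $n^8$ of them are pairwise separated. This choice gives us two things.

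First, the maximality of $s$ provides $\Omega(n)$ disjoint \emph{switches}, each exchanging two small sets at distance at most $2s$. Executing a random selection of them moves the number of edges through a range of length $\Omega(n)$ in steps of typical size $O(\sqrt s)$. The switches may have very different scales. Selecting each with probability inversely proportional to its scale keeps their interactions small.

Second, any large separated family contains a ball, of some radius $S=\Omega(s)$, in which no smaller ball is unusually heavy. Such a ball plays the role of a Frostman measure. The second moment argument of Bukh and Sudakov~\cite{BS07}, applied in this ball, fills a positive proportion of an interval of length $O(\sqrt S)$. Since $S=\Omega(s)$, the two constructions combine to give abundance, whatever $s$ may be.

If $G$ does not have many twin classes, then most of its vertices lie in very large ones. The number of edges is then an explicit quadratic polynomial in the numbers of vertices taken from these classes, and elementary lattice point counting applies. The exceptional graphs in \cref{thm:main} arise when this polynomial has too few variables.

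\section{Basic tools}\label{sec:tools}

\subsection{Degree vectors}

We will often use the fact that an affine subspace of dimension $\rho$ contains at most $2^\rho$ zero-one vectors, because it projects injectively onto some $\rho$ coordinates. We also need the following inequality of Matolcsi, Ruzsa, Shakan and Zhelezov; see~\cite{GMRSZ} for a short proof.

\begin{lem}\label{lem:cube}
If $B,B'\subseteq\ZZ^d$ are finite and $Q\subseteq\{0,1\}^d$, then $|B+B'+Q|\ge|B|^{1/2}|B'|^{1/2}|Q|$.
\end{lem}

From now on, let $r=2^{700}-1$.

\begin{lem}\label{lem:many}
Every set of $n^{0.1}$ pairwise non-twin vertices has a subset $R$ such that the vectors $X_a$, for $a\in\binom Rr$, have at least $n^{12}$ different restrictions to $V\setminus R$.
\end{lem}

\begin{proof}
For each pair of the given vertices, fix a third vertex adjacent to exactly one of them. Put each given vertex into $R$ independently with probability $n^{-0.08}$. The expected number of pairs that lie in $R$ together with their third vertex is at most $n^{0.2-0.24}=o(1)$. So we can choose $R$ of size $\Omega(n^{0.02})$ whose vertices have distinct neighbourhoods in $V\setminus R$.

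Split $R$ into $r$ parts of size at least $u=\Omega(n^{0.02})$, and view each part as a subset of $\{0,1\}^{V\setminus R}$. By \cref{lem:cube} and induction, the sumset of any $2^k-1$ parts has at least $u^k$ elements. Take $k=700$.
\end{proof}

\subsection{Discrepancy}

\begin{lem}\label{lem:disc}
The following hold, with absolute implied constants.
\begin{enumerate}
\item[(i)] For all $x,y\in[-1,1]^V$ we have $x\T(A-pJ)y=O(D)$ and $\|(A-pJ)y\|_2^2=O(nD)$.
\item[(ii)] There is $w\in\{-1,0,1\}^V$ with $w\cdot\one=0$ and $|w\T A\one|+|w\T Aw|\ge D/2-O(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
For every set $U$ we have
\[
\one_U\T(A-pJ)\one_U=2\left(e(U)-p\binom{|U|}2\right)+O(n)=O(D).
\]
Polarisation gives the first bound in (i) for indicators of disjoint sets, hence for indicators of arbitrary sets, and hence in general. The vector $(A-pJ)y$ thus has $\ell_1$-norm $O(D)$, and its entries are at most $n$ in absolute value. This gives the second bound.

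For (ii), take $U$ attaining the discrepancy and write $\one_U=\alpha\one+z$ with $\alpha=|U|/n$. Then $|2\alpha z\T A\one+z\T Az|\ge2D-O(n)$. The vector $z$ lies in the polytope of zero-sum vectors in $[-1,1]^V$, whose extreme points have entries $\pm1$ apart from at most one zero. So either an extreme point $w$ has $|w\T A\one|\ge D/2-O(n)$, or two extreme points $w_1,w_2$ have $|w_1\T Aw_2|\ge D-O(n)$. In the second case, one of the vectors $w=(w_1\pm w_2)/2$ has $|w\T Aw|\ge D/2-O(n)$. Changing $O(1)$ entries makes it a zero-sum vector in $\{-1,0,1\}^V$, and this changes $w\T Aw$ by $O(n)$.
\end{proof}

Erd\H os, Goldberg, Pach and Spencer~\cite{EGPS88} proved that a graph with at least $m\ge n$ edges and at least $m$ non-edges has discrepancy $\Omega(\sqrt{mn})$. Hence, for every $m$, such a graph satisfies
\begin{equation}\label{eq:EGPS}
D=\Omega(\sqrt{mn}).
\end{equation}
Combining this with Tur\'an's theorem gives the next lemma without its logarithmic factor. To gain that factor we show that graphs of small discrepancy have independent sets as large as those in random graphs.

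\begin{lem}\label{lem:hom}
If $\hom(G)\le h\le n$, then $D=\Omega\big(n\sqrt{(n/h)\log(n/h)}\big)$.
\end{lem}

\begin{proof}
Since $D\ge n$, we may assume that $n/h$ is large. By complementing we may assume $p\le1/2$. The average degree $d$ is at least $n/h-1$, by Tur\'an's theorem, so we are done if $D\ge nd^{0.6}$. Otherwise, we claim that there is an independent set of size $\Omega((n/d)\log d)$. This gives $d=\Omega((n/h)\log(n/h))$, and the lemma then follows from \eqref{eq:EGPS}.

Suppose $d\ge n^{0.9}$. Then every set of $u\ge n^{0.9}$ vertices has average degree at most $pu+2D/u\le1.1pu$. Repeatedly select a vertex of minimum degree and delete it along with its neighbours. While $n^{0.9}$ vertices remain, each step deletes at most a $1.2p$-fraction of them. So we select $\Omega(p^{-1}\log n)$ vertices.

Now suppose $d<n^{0.9}$. Let $H$ be induced by the vertices of degree at most $2d$, so that $v(H)\ge n/2$, and let $t$ be the number of triangles in $H$. The vectors $x_v=\one_{N_H(v)}/\sqrt{2d}$ have length at most $1$. By Grothendieck's inequality and \cref{lem:disc}(i),
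\[
\frac{3t}d-2pnd\le\sum_{u,v\in V(H)}(A_{uv}-p)\,x_u\cdot x_v=O(D).
\]
Hence $t=O(dD+d^3)=O(nd^{1.9})$. A graph with $\Omega(n)$ vertices, maximum degree $O(d)$ and $O(nd^{1.9})$ triangles has an independent set of size $\Omega((n/d)\log d)$, by a theorem of Ajtai, Koml\'os and Szemer\'edi (see~\cite[Chapter~12]{Bol01}).
\end{proof}

\subsection{Probabilistic tools}

We use the Erd\H os--Littlewood--Offord inequality~\cite{Erd45}: a linear function of independent fair coins with $z\ge1$ nonzero coefficients takes each value with probability $O(z^{-1/2})$. We also use the Efron--Stein inequality: the variance of a function of independent variables is at most the sum, over the variables, of the expected squared change caused by resampling that variable.

The next lemma is an elementary integer case of bilinear anticoncentration, a subject studied in general by Costello~\cite{Cos13}.

\begin{lem}\label{lem:bilinear}
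Let $B$ be an integer matrix of rank $\rho\ge1$, whose dimensions and entries are $O(1)$. Let
\[
F(x,y)=f(x)+g(y)+x\T By,
\]
where $f,g$ are arbitrary functions and the entries of $x,y$ range over $\{1,\dots,R\}$. For at least half of the vectors $y$, the number of values of $F(\cdot,y)$ is $\Omega(R)$ if $\rho=1$, is $\Omega(R^2/\log R)$ if $\rho=2$, and is $\Omega(R^2)$ if $\rho\ge3$.
\end{lem}

\begin{proof}
Choose $x,x',y$ independently and uniformly. By Markov's inequality and the Cauchy--Schwarz inequality, it suffices to bound $\Pr(F(x,y)=F(x',y))$ by $O(1/R)$, $O(\log R/R^2)$ and $O(1/R^2)$ in the three cases.

Choose $t=\min\{\rho,3\}$ linearly independent columns of $B$, and let $a\in\ZZ^t$ consist of the corresponding entries of $(x-x')\T B$. Then $\|a\|=O(R)$, and $a$ takes each value with probability $O(R^{-t})$. Given $x,x'$ and the other entries of $y$, our event is a linear equation with coefficient vector $a$ in $t$ entries of $y$. This settles the case $t=1$.

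Let $t\in\{2,3\}$ and $a\ne0$. The lattice of integer vectors orthogonal to $a$ has determinant $\|a\|/\gcd(a)$, and it contains $t-1$ independent vectors of length $O(R)$. So the equation has $O(R^{t-1}\gcd(a)/\|a\|)$ solutions in the box. Writing $a=qb$ with $q=\gcd(a)$, the probability of our event is
\[
O\bigg(R^{-t}+R^{-t-1}\sum_{q\ge1}\ \sum_{0<\|b\|=O(R/q)}\frac1{\|b\|}\bigg)
=O\bigg(R^{-2}\sum_{1\le q=O(R)}q^{1-t}\bigg),
\]
as required.
\end{proof}

\subsection{Sequences with a drift}

\begin{lem}\label{lem:records}
Let $Z_0,\dots,Z_T$ be random variables. Suppose there are numbers $\mu_t\ge\mu>0$ with $\E|Z_t-Z_{t-1}-\mu_t|\le\eta\mu$ for $1\le t\le T$. Call $t\ge1$ a \emph{record} if $Z_t\ge Z_{t'}+\mu/2$ for all $t'<t$. Then the expected number of non-records is at most $2\eta T$.
\end{lem}

\begin{proof}
Put $\xi_i=|Z_i-Z_{i-1}-\mu_i|$. Every non-record $t$ ends an interval $(t',t]$ on which the average of $\xi_i$ is at least $\mu/2$. Working backwards from the last non-record, we can cover all non-records by disjoint intervals of this kind. So there are at most $(2/\mu)\sum_i\xi_i$ of them.
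\end{proof}

\section{Proofs of Theorems \ref{thm:hom} and \ref{thm:main}}\label{sec:proof}

Both theorems follow from the next two lemmas.

\begin{lem}\label{lem:dichotomy}
Fix $\varepsilon>0$. Either $|\Psi(G)|=\Omega(nD)$, or $G$ has an induced subgraph on at least $(1-\varepsilon)n$ vertices in which every twin class has size $\Omega(n)$.
\end{lem}

\begin{lem}\label{lem:blowup}
Let $H$ have at most $n$ vertices and exactly $k$ twin classes, each of size $\Omega(n)$. Then $|\Psi(H)|$ is $\Omega(n^2)$ if $k=2$, is $\Omega(n^3/\log n)$ if $k=3$, and is $\Omega(n^3)$ if $k\ge4$.
\end{lem}

\begin{proof}[Proof of \cref{thm:main}]
Apply \cref{lem:dichotomy}. Its first outcome gives the lower bound in (i), and gives (ii) by \eqref{eq:EGPS}. In the second outcome, the subgraph has at least four twin classes in case (i) and at least three in case (ii), so \cref{lem:blowup} suffices. The upper bound in (i) is the trivial one.
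\end{proof}

\begin{proof}[Proof of \cref{thm:hom}]
For the lower bound, apply \cref{lem:dichotomy} with $\varepsilon/2$. In the first outcome we use \cref{lem:hom}. In the second outcome $h=\Omega(n)$, so we only need $|\Psi(G)|=\Omega(n^2)$. The subgraph is too large to be homogeneous, so this follows from \cref{lem:blowup}.

For the upper bound, take a binomial random graph with edge probability $q=\min\{1/2,C\log(n/h)/h\}$, for a large constant $C$. By the first moment method, it has $\hom(G)\le h$ with probability $1-o(1)$. Since $qn\ge1$, Chernoff's inequality and a union bound show that, with probability $1-o(1)$, every set $U$ has $e(U)=q\binom{|U|}2+O(n^{3/2}\sqrt q)$. Then $|\Psi(G)|=O(n^{5/2}\sqrt q)$.
\end{proof}

We now prepare for the proof of \cref{lem:dichotomy}. Say that $U\subseteq V$ is \emph{$\gamma$-abundant} if there are at least $\gamma n$ pairs $(\ell,e)\in\Psi(G)$ with
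\[
\big|\ell-|U|\big|\le r\qquad\text{and}\qquad|e-e(U)|\le n/\gamma.
\]

Fix $w$ as in \cref{lem:disc}(ii). Let $P$ and $P'$ be the sets on which $w$ equals $-1$ and $1$, and pair up the vertices of $P$ with those of $P'$ arbitrarily. These pairs, and the remaining single vertices, are called \emph{cells}. Given $U^*\subseteq V$, a small constant $\delta>0$ and a positive integer $L$, we define a random sequence $U_0,\dots,U_L$, which we call the \emph{sweep}. Each cell independently receives one of three states.
\begin{itemize}
\item With probability $1-2\delta$ it is \emph{frozen}. Then every $U_j$ agrees with $U^*$ on it.
\item With probability $\delta$ it is \emph{free}. Then an independent fair coin for each of its vertices decides whether that vertex lies in all of the $U_j$ or in none.
\item With probability $\delta$ it is \emph{moving}. A moving pair receives a uniformly random time in $\{1,\dots,L\}$. It contributes its vertex in $P$ to the sets $U_j$ before that time, and its vertex in $P'$ from that time onwards. A moving single vertex lies in no $U_j$.
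\end{itemize}
All the $U_j$ have the same size, and
\begin{equation}\label{eq:mean}
\E\one_{U_j}=(1-2\delta)\one_{U^*}+\frac\delta2\one+\delta\one_P+\delta\frac jLw.
\end{equation}
Call $U^*$ \emph{$(\lambda,K)$-typical} if
\[
\big||U^*|-\lambda n\big|\le K\sqrt n\qquad\text{and}\qquad|w\T A(\one_{U^*}-\lambda\one)|\le K\sqrt{nD}.
\]
Since $Jw=0$, \cref{lem:disc}(i) gives $\|Aw\|_2^2=O(nD)$. So, by Chebyshev's inequality, a set containing each vertex independently with probability $\lambda$ is $(\lambda,K)$-typical with probability $1-O(K^{-2})$.

Our first ingredient turns abundance into the desired count.

\begin{lem}\label{lem:sweep}
There is an absolute constant $\delta_0>0$ with the following property. Fix $0<\delta\le\delta_0$ and $\gamma,K>0$. Suppose that for each $\lambda\in[1/3,2/3]$ there is a $(\lambda,K)$-typical set $U^*$ such that, for all $L$ and all $0\le j\le L$, the set $U_j$ is $\gamma$-abundant with probability at least $1/4$. Then $|\Psi(G)|=\Omega(nD)$.
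\end{lem}

The other two ingredients provide abundance, in the cases of many and few twin classes respectively.

\begin{lem}\label{lem:scattered}
Suppose that every set of at least $(1-\varepsilon/2)n$ vertices meets at least $n^{0.1}$ twin classes of $G$. Then the hypothesis of \cref{lem:sweep} holds with $\delta,\gamma,K$ depending only on $\varepsilon$.
\end{lem}

\begin{lem}\label{lem:rank}
There is an absolute constant $\gamma>0$ with the following property. Consider at most $18$ twin classes of $G$ whose type matrix has rank at least $9$. If each of them has at least $n^{0.7}$ vertices inside $U$ and at least $n^{0.7}$ outside $U$, then $U$ is $\gamma$-abundant.
\end{lem}

\begin{proof}[Proof of \cref{lem:dichotomy}]
By \cref{lem:sweep,lem:scattered}, we may assume that fewer than $n^{0.1}$ twin classes cover at least $(1-\varepsilon/2)n$ vertices. Then the classes of size at least $n^{0.8}$ cover at least $(1-2\varepsilon/3)n$ vertices. Let $M$ be their type matrix.

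If $M$ has rank at least $9$, then so does a principal submatrix with at most $18$ rows. For any $U^*$, the free cells ensure that $U_j$ satisfies the hypothesis of \cref{lem:rank} with probability $1-o(1)$. So \cref{lem:sweep} gives the first outcome.

Otherwise $M$ has at most $2^8$ distinct rows, so the union of these classes induces a graph with at most $2^8$ twin classes. Delete those with fewer than $\varepsilon n/1000$ vertices. Twins remain twins in an induced subgraph, so this gives the second outcome.
\end{proof}

\subsection{Proof of Lemma \ref{lem:sweep}}

Fix $\lambda$ and the corresponding set $U^*$. Call an integer $\ell$ \emph{good} if $\Omega(D)$ pairs in $\Psi(G)$ have first coordinate within $r$ of $\ell$. We will show that $|U_0|$ is good with probability at least $1/16$.

This suffices. Indeed, because of the free cells, $|U_0|$ takes each value with probability $O(n^{-1/2})$. With probability at least $31/32$ it is within $O(\sqrt n)$ of $(1-2\delta)\lambda n+\delta n/2+\delta|P|$. So there are $\Omega(\sqrt n)$ good integers in this range. Letting $\lambda$ run through $[1/3,2/3]$ in steps of a large multiple of $n^{-1/2}$, we obtain $\Omega(n)$ good integers.

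Let $K_1$ be a large constant, depending on $\delta,\gamma,K$. If $D\le100K_1n$, then $|U_0|$ is good whenever $U_0$ is abundant, and we are done. Otherwise, let $L=\lfloor D/(K_1n)\rfloor$ and put $Y_j=e(U_j)-e(U_{j-1})$.

We first estimate the means of the $Y_j$. Write $x=\E\one_{U_0}$. Different cells are independent, so by \eqref{eq:mean} we have $\E e(U_j)=q(j/L)$ for a polynomial
\[
q(\tau)=q(0)+\big(\delta\,w\T Ax+O(n)\big)\tau+\big(\tfrac12\delta^2\,w\T Aw+O(n)\big)\tau^2.
\]
By typicality and \cref{lem:disc}(i),
\[
w\T Ax=\lambda\,w\T A\one+O(\delta D)+O(K\sqrt{nD}).
\]
If $\delta_0$ is small and $K_1$ is large, \cref{lem:disc}(ii) now shows that one of the two non-constant coefficients of $q$ has absolute value $\Omega(\delta^2D)$. Since $q'$ is affine, it has constant sign and absolute value $\Omega(\delta^2D)$ on one of the intervals $[0,1/4]$ and $[3/4,1]$. So there are $T=\Omega(L)$ consecutive indices $j$ for which the means $\E Y_j$ have the same sign and have absolute value at least $\mu=\Omega(\delta^2K_1n)$.

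Next we bound the variances. We have $Y_j=\Delta\T Au$, where $\Delta=\one_{U_j}-\one_{U_{j-1}}$ and $u=(\one_{U_j}+\one_{U_{j-1}})/2$. Resampling one cell changes $u$ and $\Delta$ only on that cell. Moreover, $\Delta$ changes with probability $O(1/L)$, and always by a zero-sum vector. The Efron--Stein inequality therefore gives
\[
\Var Y_j=O\left(\E\|A\Delta\|_2^2+\frac1L\Big(\E\|(A-pJ)u\|_2^2+n\Big)\right).
\]
Each entry of $A\Delta$ has variance $O(n/L)$, and $\E\Delta=\delta w/L$. By \cref{lem:disc}(i) it follows that $\Var Y_j=O(nD/L)=O(K_1n^2)$.

For large $K_1$, we can thus apply \cref{lem:records} to $\pm e(U_j)$ on our $T$ indices, with $\eta=1/16$. The expected number of records $j$ for which $U_j$ is abundant is at least $T/4-T/8$. So with probability at least $1/16$ there are at least $T/16$ of them. As $\mu/2>2n/\gamma$, different records account for disjoint sets of pairs in $\Psi(G)$. This gives $\gamma nT/16=\Omega(D)$ pairs, so $|U_0|$ is good.\qed

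\subsection{Proof of Lemma \ref{lem:scattered}}

We will choose $\delta\le\delta_0$ to be small in terms of $\varepsilon$. In this subsection, implied constants are independent of $\delta$ unless it appears as a subscript.

\medskip\noindent\textbf{Finding switches.}
Let $s$ be the largest integer for which there is a family $\mathcal A$ of $n^8$ sets of $r$ vertices with pairwise distances at least $s$. By \cref{lem:many}, we have $1\le s\le n$. By the maximality of $s$, the $r$-sets are covered by fewer than $n^8$ balls of radius $s$.

A \emph{switch} is a pair $(a,b)$ of disjoint sets with $|a|=|b|\le r$, such that the vector $X=X_b-X_a$ has the following properties:
\begin{enumerate}
\item[(a)] $X\cdot\one=X\cdot\one_P=X\cdot w=0$;
\item[(b)] $|\supp X|\le2s$;
\item[(c)] $X$ is nonzero at some vertex outside $a\cup b$.
\end{enumerate}
Every set of at least $(1-\varepsilon/2)n$ vertices contains a switch. To see this, consider the $n^{12}$ sets provided by \cref{lem:many}. Their degree vectors have $O(n^3)$ possible triples of inner products with $\one,\one_P,w$. So two of them have the same triple and lie in a common ball of our cover. Removing their intersection from both gives a switch.

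We can therefore greedily find $\Omega(n)$ vertex-disjoint switches $(a_i,b_i)$. Put
\[
X_i=X_{b_i}-X_{a_i},\qquad\sigma_i=|\supp X_i|^{1/2}\in\big[1,\sqrt{2s}\big].
\]

\medskip\noindent\textbf{Choosing $U^*$.}
Fix $\lambda$, and put each vertex into $U^*$ independently with probability $\lambda$. With probability $\Omega(1)$ we have $a_i\subseteq U^*$ and $b_i\cap U^*=\emptyset$. On this event, let $\kappa_i$ be the change in $e(U^*)$ caused by replacing $a_i$ with $b_i$. It equals $X_i\cdot\one_{U^*}$ plus a constant of size $O(1)$. By (a) and (c), its conditional distribution has mean $O(1)$, variance $\Theta(\sigma_i^2)$ and fourth moment $O(\sigma_i^4)$. By the Paley--Zygmund and Chebyshev inequalities, $|\kappa_i|=\Theta(\sigma_i)$ with probability $\Omega(1)$.

So with probability $\Omega(1)$ all this occurs for $\Omega(n)$ indices $i$. Taking $K$ large, we can fix a $(\lambda,K)$-typical set $U^*$ and a set $I$ of $\Omega(n)$ such indices for which the $\kappa_i$ have the same sign. We assume that this sign is positive; in the other case, \cref{lem:records} is applied below to $-Z_t$ in place of $Z_t$. Fix also $L$ and $j$.

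\medskip\noindent\textbf{Executing the switches.}
Let $T$ be a positive integer, to be specified shortly. Independently of each other and of the sweep, each switch $i\in I$ is \emph{selected} with probability $\delta/\sigma_i$, in which case it receives a uniformly random time in $\{1,\dots,T\}$. A selected switch is \emph{executed} at its time if all its vertices lie in frozen cells. Let $W_t$ be obtained from $U_j$ by replacing $a_i$ with $b_i$ for every switch executed by time $t$. Then $W_0=U_j$ and $|W_t|=|U_j|$. We record three properties of these sets.
\begin{enumerate}
\item[(W1)] $\E\one_{W_t}=x+(t/T)x'$, for vectors $x,x'\in[-1,1]^V$ that do not depend on $t$ or $T$.
\item[(W2)] If $X\ne0$ is a vector with entries $O(1)$ and $z=|\supp X|$, then $X\cdot\one_{W_t}$ has variance $O(z)$ and takes each value with probability $O_\delta(z^{-1/2})$.
\item[(W3)] Each vertex lies in $W_t\triangle U^*$ with probability $O(\delta)$.
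\end{enumerate}
Properties (W1) and (W3) are immediate. For the variance in (W2), note that the event $v\in W_t$ is independent of the corresponding event for all but $O(1)$ other vertices. For the point probabilities, Chebyshev's inequality shows that at least $\delta z/2$ vertices of $\supp X$ lie in free cells, except with probability $O_\delta(1/z)$. The coins of these vertices do not affect which switches are executed, so the Erd\H os--Littlewood--Offord inequality applies.

\medskip\noindent\textbf{Choosing a ball.}
We next find a family of small sets that can be added to, or removed from, the sets $W_t$. Consider the families $\{a\setminus U^*:a\in\mathcal A\}$ and $\{a\cap U^*:a\in\mathcal A\}$. One of them contains $n^4$ sets with pairwise distances at least $s/4$. Otherwise each would be covered by fewer than $n^4$ open balls of radius $s/4$, and since $X_a=X_{a\setminus U^*}+X_{a\cap U^*}$, two members of $\mathcal A$ would be at distance less than $s$. Take $n^4$ such sets. Put $\theta=1$ if they come from the first family, and $\theta=-1$ otherwise.

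Call a vertex $v$ \emph{heavy} if
\[
\sum_{i\in I:\,v\in\supp X_i}\frac1{\sigma_i}\ge2\delta n.
\]
The indices with $\sigma_i>1/\delta$ contribute at most $\delta n$ to each such sum. The other indices contribute at most $n/\delta$ to all the sums together. So there are at most $\delta^{-2}$ heavy vertices.

By the pigeonhole principle, we can keep $\Omega_\delta(n^2)$ of our sets $a$ which agree in their size, in their heavy vertices, and in the values $\lfloor X_a\cdot x\rfloor$ and $\lfloor X_a\cdot x'\rfloor$. Delete the common heavy vertices from all of them. This does not change the differences between their degree vectors. Call the resulting family $\mathcal A'$.

Among all $a_0\in\mathcal A'$ and integers $1\le S\le n$, choose those for which the ball
\[
\mathcal B=\{a\in\mathcal A':a\text{ is at distance at most }S\text{ from }a_0\}
\]
maximises $|\mathcal B|/S$. Then $|\mathcal B|\ge S|\mathcal A'|/n\ge2S$. In particular $\mathcal B$ has at least two members, so $S\ge s/4$. By maximality, for each $z\ge1$, at most $z|\mathcal B|/S$ members of $\mathcal B$ lie within distance $z$ of any given member. Summing over dyadic values of $z$ gives
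\begin{equation}\label{eq:energy}
\frac1{|\mathcal B|^2}\sum_{a,a'\in\mathcal B}\big(1+|\supp(X_a-X_{a'})|\big)^{-1/2}=O(S^{-1/2}).
\end{equation}
None of these choices depends on $T$.

\medskip\noindent\textbf{Filling short intervals.}
For $a\in\mathcal B$, define
\[
F_t(a)=e(W_t)+\theta X_a\cdot\one_{W_t}+e(a),\qquad Z_t=F_t(a_0).
\]
Say that $a$ is \emph{usable} at time $t$ if $W_t$ agrees with $U^*$ on $a$. In that case the set $W_t\triangle a$ has $|U_j|+\theta|a_0|$ vertices and spans exactly $F_t(a)$ edges.

By (W1), (W2) and the choice of $\mathcal A'$, the difference $F_t(a)-Z_t$ has mean $O(1)$ and variance $O(S)$. Together with (W3), this shows that for small $\delta$ and some $K_2=O(1)$, each $a\in\mathcal B$ has probability at least $0.99$ of being usable and satisfying $|F_t(a)-Z_t|\le K_2\sqrt S$. So with probability at least $0.98$, this holds for at least half of $\mathcal B$.

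On the other hand, by (W2) and \eqref{eq:energy}, the expected proportion of pairs $(a,a')\in\mathcal B^2$ with $F_t(a)=F_t(a')$ is $O_\delta(S^{-1/2})$. By Markov's inequality and the Cauchy--Schwarz inequality, the following holds for each $t$ with probability at least $0.9$.
\begin{enumerate}
\item[$(*)$] The induced subgraphs on $|U_j|+\theta|a_0|$ vertices have $\Omega_\delta(\sqrt S)$ different sizes within $K_2\sqrt S$ of $Z_t$.
\end{enumerate}

\medskip\noindent\textbf{Separating the intervals.}
It remains to show that $Z_t$ increases steadily. Execute simultaneous switches one by one, in a fixed order. If switch $i$ is executed when the current set is $W$, then it contributes
\begin{equation}\label{eq:step}
\kappa_i+X_i\cdot(\one_{U_j}-\one_{U^*})+X_i\cdot(\one_W-\one_{U_j})+\theta X_i\cdot\one_{a_0}
\end{equation}
to the increment of $Z$. We sum each of these four terms over the switches executed at time $t$.

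The first sum has a mean $\mu=\Theta(\delta n/T)$ that does not depend on $t$. Each switch shares a cell with $O(1)$ others, so the variance of this sum is
\[
O\bigg(\sum_{i\in I}\frac{\delta}{\sigma_iT}\,\sigma_i^2\bigg)=O(\mu\sqrt s)=O(\mu\sqrt S).
\]
We now fix $T=\lfloor\delta^2n/\sqrt S\rfloor$, which is large because $S\le n$. Then $\mu=\Theta(\sqrt S/\delta)$, and the first sum has standard deviation $O(\sqrt\delta\,\mu)$.

For the other three sums we bound the expected absolute value, replacing ``executed'' by ``selected''. By \eqref{eq:mean} and (a), the second term of \eqref{eq:step} has mean $-2\delta X_i\cdot\one_{U^*}=O(\delta\sigma_i)$. It has variance $O(\delta\sigma_i^2)$ and is independent of the selection. So the second sum contributes
\[
O\bigg(\sum_{i\in I}\frac\delta{\sigma_iT}\sqrt\delta\,\sigma_i\bigg)=O(\sqrt\delta\,\mu).
\]
For the third sum, write $i\sim k$ if $i\ne k$ and $X_i\cdot(\one_{b_k}-\one_{a_k})\ne0$. This relation is symmetric because $A$ is. Since the switches are disjoint, each $i$ is related to at most $\sigma_i^2$ indices. So the third sum contributes
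\[
O\bigg(\frac{\delta^2}T\sum_{i\sim k}\frac1{\sigma_i\sigma_k}\bigg)
=O\bigg(\frac{\delta^2}T\sum_{i\sim k}\Big(\frac1{\sigma_i^2}+\frac1{\sigma_k^2}\Big)\bigg)
=O\left(\frac{\delta^2n}T\right)=O(\delta\mu).
\]
The fourth sum also contributes $O(\delta^2n/T)=O(\delta\mu)$, because $a_0$ contains no heavy vertex.

Altogether, $\E|Z_t-Z_{t-1}-\mu|=O(\sqrt\delta\,\mu)$. For small $\delta$, \cref{lem:records} shows that the expected proportion of records is at least $0.9$. Also $\E|Z_t-Z_0|=O(\delta n)$, so $|Z_t-Z_0|\le n$ with probability at least $0.9$. In expectation, then, at least $0.7T$ times $t$ are records which satisfy $(*)$ and $|Z_t-Z_0|\le n$. With probability at least $1/4$ there are at least $T/2$ such times.

For small $\delta$ we have $\mu/2>2K_2\sqrt S$, so the intervals in $(*)$ at these times are disjoint. Together they contain $\Omega_\delta(T\sqrt S)=\Omega_\delta(n)$ sizes. Since $Z_0=e(U_j)+O(n)$, all these sizes are within $O(n)$ of $e(U_j)$. Hence $U_j$ is $\gamma$-abundant with probability at least $1/4$, for some $\gamma>0$ depending only on $\varepsilon$.\qed

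\subsection{Proof of Lemma \ref{lem:rank}}

Let $M$ be the type matrix, and let $\Lambda$ be the lattice of zero-sum integer vectors indexed by the classes. Given $z\in\Lambda$ with $\|z\|=O(\sqrt n)$, we can change the number of vertices that $U$ has in the $i$th class by $z_i$, for each $i$. This preserves $|U|$ and changes $e(U)$ by
\[
Q(z)=g\cdot z+\tfrac12z\T Mz,
\]
where $g$ depends on $U$ and $\|g\|=O(n)$. The quadratic term is $O(n)$, but the linear term may be much larger, so we will cancel it.

Choose a basis of $\Lambda$, and let $z_1$ be a basis vector maximising $|g\cdot z_1|$. Let $\Lambda_1=\{z\in\Lambda:z\T Mz_1=0\}$. In the same way, choose $z_2$ from a basis of $\Lambda_1$, and let $\Lambda_2=\{z\in\Lambda_1:z\T Mz_2=0\}$. Only finitely many lattices can arise, so we may take all bases to consist of vectors of length $O(1)$. Restricting a symmetric bilinear form to a hyperplane lowers its rank by at most $2$, so $M$ has rank at least $3$ on $\Lambda_2$.

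Let $x,y\in\Lambda_2$ have coordinates in $\{1,\dots,\sqrt n\}$ with respect to a basis of $\Lambda_2$. By the choice of $z_1$ and $z_2$, there are integers $t(x)$ and $t'(y)$, both $O(\sqrt n)$, such that
\[
\hat x=x+t(x)z_1\qquad\text{and}\qquad\hat y=y+t'(y)z_2
\]
satisfy $g\cdot\hat x=O(n)$ and $g\cdot\hat y=O(n)$. Then $Q(\hat x+\hat y)=O(n)$. By the definitions of $\Lambda_1$ and $\Lambda_2$,
\[
Q(\hat x+\hat y)=Q(\hat x)+Q(\hat y)+x\T My.
\]
By \cref{lem:bilinear} with $R=\sqrt n$, this takes $\Omega(n)$ values.\qed

\subsection{Proof of Lemma \ref{lem:blowup}}

The type matrix $M$ of $H$ has $k=O(1)$ distinct rows. A set with $z_i$ vertices in the $i$th class spans
\[
Q(z)=\frac12\Big(z\T Mz-\sum_iM_{ii}z_i\Big)
\]
edges. Let $z^0$ take half of each class, and let $R$ be a small constant multiple of $n$. Consider the vectors $z=z^0+x+y$, where $y\in\{1,\dots,R\}^k$ and $x$ is a zero-sum vector with $x_1,\dots,x_{k-1}\in\{1,\dots,R\}$.

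The function $Q(z)$ has the form required by \cref{lem:bilinear}. The rank $\rho$ of its bilinear part $x\T My$ is the dimension of the affine span of the rows of $M$. The number of vertices depends only on $y$, and each number arises from an $O(1/n)$-fraction of the vectors $y$. So $|\Psi(H)|$ is $\Omega(n^2)$, $\Omega(n^3/\log n)$ or $\Omega(n^3)$ when $\rho=1$, $\rho=2$ or $\rho\ge3$, respectively. Since $k\le2^\rho$, only the case $k=4$, $\rho=2$ remains.

In this case the rows form a parallelogram, so we can order the classes so that $Mv=0$ for $v=(1,1,-1,-1)$. Thus $M_{i1}+M_{i2}=M_{i3}+M_{i4}$ for each $i$, and in particular every row has an even number of ones. No row is constant. For example, if the first row were zero, then the last two rows would be complementary and the second would consist of ones, leaving only two distinct columns. A row of ones is excluded by applying this to the complement.

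It follows that $M_{i1}\ne M_{i2}$ and $M_{i3}\ne M_{i4}$ for each $i$. By symmetry, $M_{11}=M_{22}$ and $M_{33}=M_{44}$. These two values differ, since otherwise the first row would equal the $j$th, where $j\in\{3,4\}$ is the index with $M_{1j}=M_{11}$. Hence $Q(z+v)-Q(z)$ is identically $1$ or identically $-1$.

Finally, $u=(1,-1,0,0)$ has $u\T Mu=\pm2$. So for each $y$, the values $Q(z^0+y+tu)$ with $0\le t\le R$ cross an interval of length $\Omega(n^2)$ in steps of size $O(n)$. Adding multiples of $v$ extends each of these values to $R$ consecutive integers. This gives $\Omega(n^2)$ sizes for each of $\Omega(n)$ orders.\qed

\section{Proof of Theorem \ref{thm:table}}\label{sec:table}

In a bipartite graph, once we fix a subset of one side, the available sizes are the subset sums of the degrees on the other side. We first show that such degrees rarely have a large common divisor.

\begin{lem}\label{lem:gcd}
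There is an absolute constant $C$ with the following property. Let $N_1,\dots,N_k$ be $k=2^{21}$ distinct subsets of a finite set $Y$, and let $Y'$ be a uniformly random subset of $Y$. With probability at least $0.99$, no integer $g>C$ divides all the numbers $|N_i\cap Y'|$.
\end{lem}

\begin{proof}
Choose $21$ linearly independent vectors among the $\one_{N_i}$, and split them into seven triples. For each triple, let $\xi$ be a nonzero linear combination of its vectors with the smallest possible support, and let $z=|\supp\xi|$. View the triple as a matrix with three rows. The coefficient vector of $\xi$ is orthogonal to two independent zero-one columns, so we may take it to consist of integers of size $O(1)$. A common divisor $g$ must divide $\xi\cdot\one_{Y'}$. So either this number is zero or $g=O(z)$.

Let $z_0$ be a large constant, and let $C$ be large in terms of $z_0$. Suppose $z\le z_0$ for all seven triples. The seven vectors $\xi$ are linearly independent, so they are all orthogonal to $\one_{Y'}$ with probability at most $2^{-7}$, and we are done.

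Otherwise, consider a triple with $z>z_0$. Its columns $c_y\in\{0,1\}^3$ still span $\mathbb R^3$ after deleting any $z-1$ of them, so they contain $t\ge z/3$ disjoint bases. By Fourier inversion, the probability that $g$ divides the three corresponding intersection sizes is at most
\[
g^{-3}\sum_{\theta\in(\ZZ/g\ZZ)^3}\ \prod_{y\in Y}\left|\cos\frac{\pi\,\theta\cdot c_y}g\right|
=O\Bigg(\bigg(\frac1g\sum_{j=0}^{g-1}\Big|\cos\frac{\pi j}g\Big|^t\bigg)^3\Bigg)=O(g^{-3}+z^{-3/2}).
\]
Here we used H\"older's inequality over the bases, and the fact that each basis defines an $O(1)$-to-one map on $(\ZZ/g\ZZ)^3$. Sum this over $C<g=O(z)$, and add the probability $O(z^{-1/2})$ that $\xi\cdot\one_{Y'}=0$. The total is $O(C^{-2}+z_0^{-1/2})$, which is at most $0.01$.
\end{proof}

We now prove \cref{thm:table}. Each side of $G$ has fewer than $\sqrt m/2$ vertices of degree greater than $2\sqrt m$. So on one side, the set $X$ of vertices with degree between $1$ and $2\sqrt m$ covers at least $3m/8$ edges. Let $Y$ be the other side. Give each $x\in X$ a weight proportional to its degree, with total weight $1$.

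Suppose that a set of weight at least $0.01k^{-2}$ consists of vertices with the same neighbourhood. Then $G$ contains an induced $K_{a,b}$ with $a\le b$ and $ab=\Omega(m)$. If $a=O(1)$, this gives $\Omega(m)$ sizes. Otherwise, $\Phi(G)$ contains every positive integer up to $ab/2$ that has a divisor in $(a/2,a]$. Ford~\cite{For08} proved that for $3\le y\le\sqrt x$, the number of positive integers up to $x$ with a divisor in $(y,2y]$ is $\Theta\big(x(\log y)^{-\beta}(\log\log y)^{-3/2}\big)$. This gives the theorem in this case.

In the remaining case we show that $|\Phi(G)|=\Omega(m)$. Choose $Y'\subseteq Y$ uniformly at random and put $a_x=|N(x)\cap Y'|$. Call $Y'$ \emph{bad} if some $g>C$ divides $a_x$ for all $x$ in a set of weight at least $1-1/(2k)$. Sample $k$ vertices independently according to the weights. They have distinct neighbourhoods with probability at least $0.99$. If $Y'$ is bad, then with probability at least $1/2$ their values $a_x$ have a common divisor $g>C$. By \cref{lem:gcd}, $Y'$ is therefore bad with probability at most $0.04$.

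Also, with probability at least $1/3$, the vertices with $a_x\ge|N(x)|/2$ have total weight at least $1/4$. Fix a set $Y'$ which has this property and is not bad. Let $X_2$ be a set of such vertices with weight between $1/(8k)$ and $1/(4k)$, and let $X_1=X\setminus X_2$. Then $\sum_{x\in X_2}a_x=\Omega(m)$. Moreover, for every $g>C$ there are $\Omega(\sqrt m)$ vertices $x\in X_1$ with $g\nmid a_x$.

We finish with a standard argument for subset sums (see for example~\cite{CFP}). Let $\Sigma$ be the set of subset sums of $(a_x)_{x\in X_1}$, and let $1\le a\le2\sqrt m$. We claim that $\Sigma$ meets $\Omega(a)$ residue classes modulo $a$. Let the stabiliser of its image in $\ZZ/a\ZZ$ be generated by the divisor $g$ of $a$. If $g\le C$, then the image has at least $a/C$ elements. If $g>C$, build $\Sigma$ by introducing the numbers $a_x$ one at a time. A number that fails to enlarge the current image stabilises it, and hence also stabilises the final image. So each of the $\Omega(\sqrt m)$ numbers not divisible by $g$ enlarges the image. This proves the claim.

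Now introduce the numbers $a_x$ with $x\in X_2$ one at a time. Each adds a new subset sum in every residue class modulo $a_x$ that is already occupied, namely the current largest element of that class plus $a_x$. So there are $\Omega(\sum_{x\in X_2}a_x)=\Omega(m)$ subset sums in the end, and they all belong to $\Phi(G)$.\qed

\section{Concluding remarks}\label{sec:concluding}

We have shown that, away from blow-ups with three parts, the number of order-size pairs in a graph is determined up to a constant factor by its discrepancy. In the Erd\H os--Faudree--S\'os conjecture, the Ramsey property is thus needed only to bound the density and to exclude these blow-ups. We have made no attempt to optimise the constants.

Our proof gives $\Omega(\disc(G))$ sizes for a positive proportion of the orders $\ell$. We expect that, under the hypothesis of \cref{thm:main}(i), this holds for every $\ell$ with $\varepsilon n\le\ell\le(1-\varepsilon)n$. It would also be interesting to determine the order of $|\Psi(G)|$ for graphs that become $3$-blow-ups after deleting $o(n)$ vertices, where the answer must depend on the arithmetic of binary quadratic forms. Similarly, \cref{thm:table} does not give the exact form of the conjecture in~\cite{NST17}. Its proof does show that any large counterexample must contain an induced complete bipartite subgraph with a positive proportion of the edges.

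Finally, one can ask the same questions for $k$-uniform hypergraphs. \Cref{lem:many} has no essential dependence on the uniformity, but exchanging one vertex can now change the number of edges by about $n^{k-1}$, so there are more scales to fill.

\end{document}
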